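\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{url}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{question}[equation]{Question}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{claim}[equation]{Claim}
\newtheorem{example}[equation]{Example}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fa}{\mathfrak a}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title{On bodies with rotationally invariant sections through a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

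\begin{abstract}
We prove that a convex body in $\R^n$, $n\geq 4$, whose hyperplane sections through a fixed point are bodies of affine revolution, is a body of affine revolution. This settles a question of Bor, Hern\'andez-Lamoneda, Jim\'enez de Santiago and Montejano, which Zawalski had answered for origin-symmetric bodies with $C^3$ boundary. In fact, the body may be any compact set equal to the closure of its interior, and the point may lie anywhere. The theorem extends to sections of any dimension $d\geq 3$ and to bodies of affine $k$-revolution for all $k\leq d-2$. This range of $k$ is optimal.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Banach's isometric conjecture says that a symmetric convex body whose central hyperplane sections are linearly equivalent is an ellipsoid. It was proved in various dimensions by M.~Gromov \cite{Gromov}, by G.~Bor, L.~Hern\'andez-Lamoneda, V.~Jim\'enez de Santiago and L.~Montejano \cite{BHJM}, and by S.~Ivanov, D.~Mamaev and A.~Nordskova \cite{IMN}. A recent preprint of X.~Lu and K.~Yang \cite{LY} treats the remaining real cases. The argument of \cite{BHJM} first shows that the sections are bodies of affine revolution, and its authors asked what this information gives when the sections are no longer assumed to be equivalent. They posed the question for $n\geq 5$, and Montejano later conjectured a positive answer for $n\geq4$.

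\begin{question}[{\cite[Remark~2.9]{BHJM}, \cite[Conjecture~4.5]{MoSurvey}}]\label{qn:main}
Suppose that $O$ is an interior point of a convex body $K\subset\R^n$, $n\geq 4$, and that all hyperplanes through $O$ cut $K$ in bodies of affine revolution. Must $K$ be a body of affine revolution?
\end{question}

For origin-symmetric $K$ and $n\geq5$, it was shown in \cite[Theorem~1.4]{BHJM} that one of the sections is an ellipsoid. B.~Zawalski \cite{Z} answered the question positively for origin-symmetric star-convex bodies with boundary of class $C^3$. M.A.~Alfonseca and Zawalski \cite{AZ} then treated convex bodies without smoothness or central symmetry, under two other assumptions: the axes of the sections pass through $O$, and their hyperplanes of revolution are parallel to one fixed hyperplane. Under assumptions of the same kind they also obtained a Euclidean result on bodies of $k$-revolution.

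We remove all of these assumptions, as well as convexity. By a \emph{body} we mean a non-empty compact set that is the closure of its interior.

\begin{theorem}\label{thm:main}
Let $K\subset\R^n$ be a body, let $O\in\R^n$ be any point, and let $3\leq d\leq n-1$ and $0\leq k\leq d-2$. Suppose that for every $d$-dimensional affine subspace $Q$ that contains $O$ and meets the interior of $K$, the section $K\cap Q$ is invariant under a group affinely conjugate to the standard $\mathrm O(d-k)$. Then $K$ is a body of affine $k$-revolution.
\end{theorem}

The case $d=n-1$, $k=1$ answers Question~\ref{qn:main} and contains the main theorem of \cite{Z}. The converse of Theorem~\ref{thm:main} is elementary, so the theorem characterizes bodies of affine $k$-revolution. We deduce it from a statement that holds for every body (Theorem~\ref{thm:structure}): there are hyperplanes through $O$ whose sections have no spaces of revolution of dimension at least $2$ other than those inherited from $K$.

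The proof uses no differential invariants of the boundary. It has a local and a global part. In \S\ref{sec:local} we compare two sections along their intersection, an idea that appears in \cite[Lemma~2.6]{BHJM}. We choose the intersection close to a mirror of one of the sections, where its rotational symmetry is rigid. It follows that, for an open set of hyperplanes, the rotations of the sections come from a single Lie algebra of affine vector fields on $\R^n$. This algebra preserves $K$ only near those hyperplanes, and it need not preserve all of $K$: think of a ball with two small caps cut off. In \S\ref{sec:global} we count dimensions of orbits to find hyperplanes for which this cannot happen.

The restriction $k\leq d-2$ cannot be dropped. For $k=d-1$ the hypothesis only asks for one affine reflection of each section. Montejano gave a counterexample for $n=3$ in \cite[\S2]{MoTop}, and Example~\ref{ex:sharp} gives a symmetric convex one with real-analytic boundary for all $2\leq d<n$. Bezdek's conjecture, in which all planar sections of a body in $\R^3$ are assumed to have a reflection, is a different problem that we do not address; see \cite{AZ}.

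\section{Definitions and basic concepts}

\begin{definition}
A body in a $d$-dimensional affine space is a \emph{body of affine $k$-revolution}, $0\leq k<d$, if in suitable affine coordinates it is invariant under the \emph{standard} $\mathrm O(d-k)$, which acts on the first $d-k$ coordinates and fixes the others. For $k=1$ we speak of a \emph{body of affine revolution}.
\end{definition}

\begin{notation}
A quadratic polynomial is a real polynomial of degree at most $2$. It is \emph{constant along} a linear subspace $E$ if its derivatives $\partial_v$ vanish for all $v\in E$. For a body $L$, let $q_L$ be the quadratic polynomial with minimum $0$ such that $\{q_L\leq1\}$ is the ellipsoid of least volume containing $L$. It depends continuously on $L$ in the Hausdorff metric. It defines a Euclidean structure with a center, in which the affine symmetries of $L$ form a closed subgroup of the orthogonal group. In this section, orthogonality refers to this structure.
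\end{notation}

A \emph{reflection} is an affine involution whose fixed points form a hyperplane, called its \emph{mirror}. It moves all points parallel to one line, called its \emph{direction}. A reflection preserving $L$ is determined by its direction $\R v$, since it is given by
\begin{equation}\label{eq:refl}
\sigma_v(x)=x-2\,\frac{\partial_vq(x)}{\partial_v^2q}\,v,\qquad q=q_L.
\end{equation}

\begin{definition}
A non-zero linear subspace $E$ is a \emph{space of revolution} of $L$ if every line in $E$ is the direction of a reflection preserving $L$. These reflections generate a group $\mathrm O(E)$, whose set of fixed points is the \emph{hyperaxis} of $E$. A maximal space of revolution is called a \emph{block}.
\end{definition}

Thus $L$ is a body of affine $k$-revolution if and only if it has a space of revolution of codimension $k$. By \eqref{eq:refl}, $E$ is a space of revolution if and only if $L$ is a union of (possibly one-point) ellipsoids
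\begin{equation}\label{eq:orbit}
\{y\in x+E:\ q(y)=q(x)\}
\end{equation}
for some quadratic polynomial $q$ whose Hessian is positive definite on $E$. One may always take $q=q_L$. A reflection preserves every affine subspace parallel to its direction, so sections inherit spaces of revolution by intersection. This proves the converse of Theorem~\ref{thm:main}.

The next three lemmas extend Lemmas 2.3, 2.7 and 2.5 of \cite{BHJM}, respectively.

\begin{lemma}\label{lem:sum}
If $F$ and $F'$ are non-orthogonal spaces of revolution of $L$ and $\dim F\geq2$, then $F+F'$ is a space of revolution. In particular, $L$ has finitely many blocks of dimension at least $2$.
\end{lemma}

\begin{proof}
If $F'\not\subseteq F$, choose $w\in F'\setminus F$ not orthogonal to $F$, and put $G=F+\R w$. Then $\sigma_wF\neq F$, so the Lie algebra of the symmetry group contains two different subalgebras $\so(F)$ and $\so(\sigma_wF)$ of $\so(G)$. Since the $\so(F)$-module $\so(G)/\so(F)\cong F$ is irreducible, it contains $\so(G)$. Hence $G$ is a space of revolution. Now repeat the argument with $G$ in place of $F$.
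\end{proof}

\begin{lemma}\label{lem:limit}
Let $Q_i\to Q$ be linear subspaces of $\R^n$ and let bodies $L_i\subset Q_i$ converge to a body $L\subset Q$. Let $F_i$ be a space of revolution of $L_i$, with $F_i\to F$.
\begin{enumerate}
\item[(a)] $F$ is a space of revolution of $L$.
\item[(b)] If each $L_i$ has another space of revolution $F_i'\neq F_i$, and $F_i'\to F$, then $F$ is not a block of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
After applying affine maps tending to the identity, we may assume that $Q_i=Q$ and $q_{L_i}=q_L$. All the symmetries then lie in one orthogonal group, and a limit of symmetries of $L_i$ is a symmetry of $L$. This gives (a).

In (b), pass to a subsequence along which $F_i+F_i'$ converges to some $G\supsetneq F$. If $\dim F\geq2$, then $G$ is a space of revolution by Lemma~\ref{lem:sum} and (a). If $\dim F=1$, the product of the reflections with directions $F_i$ and $F_i'$ rotates the plane $F_i+F_i'$ by a non-zero angle tending to $0$. Powers of these products approximate every rotation of $G$, so again $G$ is a space of revolution.
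\end{proof}

\begin{lemma}\label{lem:mirror}
Let $E$ be a block of $L$ with $\dim E\geq2$, and let $P$ be the mirror of $\sigma_v$ for some $v\in E\setminus\{0\}$. Then $L\cap P$ is a body in $P$, and $F=E\cap v^\perp$ is a block of $L\cap P$.
\end{lemma}

\begin{proof}
Place the origin at the center of $q_L$ and put $A=E^\perp$, so that $P=F\oplus A$. There is a set $S\subset[0,\infty)\times A$ such that
$$L=\{e+a:\ e\in E,\ a\in A,\ (|e|,a)\in S\}.$$
The map $e+a\mapsto(|e|,a)$ and its restriction to $P$ are continuous open surjections onto $[0,\infty)\times A$. Hence $L\cap P$ is a body, and $F$ is a space of revolution of it.

Suppose that $F$ is not a block. Then $F\oplus\R w$ is a space of revolution of $L\cap P$ for some $w\in A\setminus\{0\}$. The polynomial $q_{L\cap P}$ is invariant under $\mathrm O(F)$, so it has the form $\lambda|e|^2+p(a)$ with $\lambda>0$. By \eqref{eq:orbit}, whether $(t,a)$ lies in $S$ depends only on $\lambda t^2+p(a)$ and on the class of $a$ modulo $\R w$. Applying \eqref{eq:orbit} to the polynomial $\lambda|e|^2+p(a)$ on $E\oplus A$, we find that $E\oplus\R w$ is a space of revolution of $L$. This is a contradiction.
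\end{proof}

From now on $K\subset\R^n$ is a body with interior $K^\circ$, the point $O$ is the origin, and subspaces and hyperplanes are linear. For a non-zero subspace $Q$, put
$$K_Q=\overline{\inter_Q(K\cap Q)}.$$
This set is either empty or a body in $Q$, and it has all the symmetries of $K\cap Q$.

Sections of a general body do not vary continuously, so we use Baire category. A property is \emph{generic} if it holds outside a meagre set. Fort's theorem \cite{Fort} states that an upper or lower semicontinuous map from a topological space to the compact subsets of a compact metric space is continuous in the Hausdorff metric at all points outside a meagre set. The empty set is treated as an isolated value.

\begin{definition}
A subspace is \emph{regular} if it is a point of continuity of the map $Q\mapsto\overline{K^\circ\cap Q}$ on its Grassmannian. A regular hyperplane $H_0$ meeting $K^\circ$ is \emph{typical} if for every space of revolution $E_0$ of $K_{H_0}$ one can choose spaces of revolution $E_H$ of $K_H$, for all regular $H$ near $H_0$, so that $E_H\to E_0$ as $H\to H_0$.
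\end{definition}

\begin{claim}\label{cl:generic}
A generic subspace is regular. If $Q$ is regular, then $K_Q=\overline{K^\circ\cap Q}$ and $K\cap Q\subseteq K_Q\cup\{0\}$. Consequently $K_Q$ depends continuously on regular $Q$, and $(K_Q)_P=K_P$ for every non-zero subspace $P\subseteq Q$. A generic hyperplane meeting $K^\circ$ is typical.
\end{claim}

\begin{proof}
The map $Q\mapsto\overline{K^\circ\cap Q}$ is lower semicontinuous, so Fort's theorem gives the first assertion. Let $Q$ be regular and $0\neq x\in K\cap Q$. Choose $x_i\in K^\circ$ and $Q_i\ni x_i$ with $x_i\to x$ and $Q_i\to Q$. Continuity gives $x\in\overline{K^\circ\cap Q}$, and the assertions about $K_Q$ follow. Finally, assign to each regular hyperplane $H$ meeting $K^\circ$ the set of all spaces of revolution of $K_H$, a subset of a finite union of Grassmannians. By Lemma~\ref{lem:limit}(a) this map has a closed graph, so it is upper semicontinuous. Its points of continuity are typical.
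\end{proof}

\section{Hyperplane sections of affine revolution}\label{sec:local}

This section proves the following key lemma. It says that the rotations of many sections near a typical one are governed by a single quadratic polynomial.

\begin{lemma}\label{lem:local}
Let $n\geq4$, let $H_0$ be a typical hyperplane, and let $E_0$ be a block of $K_{H_0}$ of dimension $m\geq2$. Then there exist a non-empty open set $\mathcal V$ of hyperplanes, a subspace $E$ of dimension $m+1$, and a quadratic polynomial $q$ on $\R^n$ such that:
\begin{enumerate}
\item[(a)] for every $H\in\mathcal V$, the space $E\cap H$ has dimension $m$ and the Hessian of $q$ is positive definite on it;
\item[(b)] for every regular $H\in\mathcal V$, the body $K_H$ is a union of ellipsoids $\{y\in x+(E\cap H):q(y)=q(x)\}$.
\end{enumerate}
Moreover, given neighborhoods of $H_0$ and $E_0$, we may arrange that they contain $H$ and $E\cap H$, respectively, for all $H\in\mathcal V$.
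\end{lemma}

For regular $H$ near $H_0$, fix $m$-dimensional spaces of revolution $E_H\to E_0$, and write $q_H=q_{K_H}$. Since $m\geq2$, there is $v\in E_0\setminus\{0\}$ with $\partial_vq_{H_0}(0)=0$. The mirror $P_0\subset H_0$ of $\sigma_v$ then passes through the origin. It has dimension $n-2$ and does not contain $E_0$.

\begin{claim}\label{cl:agree}
There are arbitrarily small open neighborhoods $\mathcal H$ of $H_0$ and $\mathcal P$ of $P_0$ with the following property. If $H,H'\in\mathcal H$ are regular and contain $P\in\mathcal P$, then $K_P\neq\emptyset$, and $E_H\cap P=E_{H'}\cap P$ is a space of revolution of $K_P$ of dimension $m-1$.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:mirror}, $L_0=K_{H_0}\cap P_0$ is a body with block $E_0\cap P_0$. Let $H_i\to H_0$ be regular and let $P_i\to P_0$ with $P_i\subset H_i$. We first show that $K_{P_i}\to L_0$.

Since $K_{P_i}\subseteq K_{H_i}\cap P_i$, all limit points of the sets $K_{P_i}$ lie in $L_0$. Conversely, let $y\in L_0$ lie outside the hyperaxis of $E_0$; such points are dense in $L_0$. The $\mathrm O(E_0)$-orbit of $y$ is an ellipsoid of dimension $m-1\geq1$ that crosses $P_0$ transversally at $y$ within $H_0$. Choose relatively interior points $y_i$ of $K_{H_i}$ with $y_i\to y$. As $E_{H_i}\to E_0$ and $q_{H_i}\to q_{H_0}$, the $\mathrm O(E_{H_i})$-orbits of $y_i$ converge to that ellipsoid. They therefore meet $P_i$ at points $y_i'\to y$. These points are relatively interior to $K_{H_i}$, so $y_i'\in K_{P_i}$. This proves the convergence.

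For large $i$ we thus have $K_{P_i}\neq\emptyset$ and $E_{H_i}\not\subseteq P_i$. Hence $E_{H_i}\cap P_i$ is an $(m-1)$-dimensional space of revolution of $K_{P_i}$, and it tends to the block $E_0\cap P_0$. The same holds for any other sequence of regular hyperplanes $H_i'\to H_0$ with $H_i'\supset P_i$. By Lemma~\ref{lem:limit}(b), $E_{H_i}\cap P_i=E_{H_i'}\cap P_i$ for large $i$. Since the sequences were arbitrary, the claim follows.
\end{proof}

Call $H,H'\in\mathcal H$ \emph{adjacent} if $H\cap H'\in\mathcal P$. This is an open condition.

\begin{claim}\label{cl:scale}
For regular adjacent $H,H'$ there is a unique number $c(H,H')>0$ such that the restriction of $q_H-c(H,H')q_{H'}$ to $H\cap H'$ is constant along $E_H\cap H'$. If $H,H',H''$ are regular, pairwise adjacent, and have a common point in $K^\circ$, then
\begin{equation}\label{eq:cocycle}
c(H,H'')=c(H,H')\,c(H',H'').
\end{equation}
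\end{claim}

\begin{proof}
Put $P=H\cap H'$ and $F=E_H\cap P=E_{H'}\cap P$. For $v\in F\setminus\{0\}$, the reflections of $K_H$ and $K_{H'}$ with direction $\R v$ both restrict to the reflection of $K_P$ with that direction. By \eqref{eq:refl}, $\partial_vq_H|_P$ is a positive multiple of $\partial_vq_{H'}|_P$. Both depend linearly and injectively on $v$, so the factor does not depend on $v$. This defines $c(H,H')$.

For $z\in H\cap K^\circ$ put
$$\delta_H(z)=\max\{q_H(y)-q_H(z):\ y\in K_H\cap(z+E_H)\}>0.$$
The maximum is attained on a whole ellipsoid in $z+E_H$ that surrounds $z$. If $z\in P$, this ellipsoid meets $z+F$ in at least two points, and hence in a non-zero point. By Claim~\ref{cl:generic},
$$\delta_H(z)=\max\{q_H(y)-q_H(z):\ y\in K\cap(z+F),\ y\neq0\}.$$
The same formula holds for $H'$, and $q_H-c(H,H')q_{H'}$ is constant on $z+F$. Therefore $c(H,H')=\delta_H(z)/\delta_{H'}(z)$, which gives \eqref{eq:cocycle}.
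\end{proof}

We will twice use the following way of \emph{tilting} a hyperplane. Suppose that a subspace $P$ of dimension $n-2$ meets $K^\circ$, and that $0\neq F\subseteq P\subset H$. As $\dim P\geq2$, there is $z\in P\cap K^\circ$ with $F\not\subseteq\R z$. By moving $H$ slightly among the hyperplanes through $z$, we obtain $H'$ such that $F\not\subseteq H'$ and $H'\cap P$ meets $K^\circ$. The set of hyperplanes with these two properties is open.

\begin{proof}[Proof of Lemma~\ref{lem:local}]
The set $K^\circ\cap H_0$ is dense in $K_{H_0}$, so some member of $\mathcal P$ contained in $H_0$ meets $K^\circ$. We can therefore choose regular adjacent hyperplanes $H_1,H_2$ such that $P=H_1\cap H_2$ meets $K^\circ$. We abbreviate $E_{H_i}$ and $q_{H_i}$ to $E_i$ and $q_i$, and put
$$F=E_1\cap P=E_2\cap P,\qquad E=E_1+E_2.$$
Neither $E_1$ nor $E_2$ lies in $P$. Hence $E_1\cap E_2=F$, $\dim E=m+1$, $E\cap H_i=E_i$ and $E\cap P=F$.

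Let $\mathcal V_1$ be the set of $H\in\mathcal H$ that are adjacent to $H_1$ and $H_2$, do not contain $F$, and meet $P\cap K^\circ$. It is open. It is non-empty, as we see by tilting a third member of $\mathcal H$ through $P$. Let $H\in\mathcal V_1$ be regular. By Claim~\ref{cl:agree}, $E_H$ contains the $(m-1)$-dimensional spaces $E_1\cap H$ and $E_2\cap H$. They are different, since their intersection $F\cap H$ has dimension $m-2$. So they span $E_H$, and
\begin{equation}\label{eq:aligned}
E_H=E\cap H.
\end{equation}

Next we glue the polynomials. Multiply $q_2$ and each $q_H$ by positive constants so that $c(H_1,H_2)=1$ and $c(H,H_1)=1$. Then $c(H,H_2)=1$ by \eqref{eq:cocycle}. Let $\mathcal I$ be the space of quadratic polynomials on $\R^n$ that are constant along $E$. The space $T=H\cap P$ has dimension $n-3$ and $\dim(T\cap E)=m-2$, so $T+E=\R^n$. Thus, for any subspace $Q\supseteq T$, a quadratic polynomial on $Q$ that is constant along $Q\cap E$ extends uniquely to an element of $\mathcal I$.

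In particular $q_1=q_2+a$ on $P$ for some $a\in\mathcal I$. Choose a quadratic polynomial $q$ on $\R^n$ that equals $q_1$ on $H_1$ and $q_2+a$ on $H_2$. For $i=1,2$, the restriction of $q_H-q$ to $H\cap H_i$ extends to an element of $\mathcal I$. These two elements agree on $T$, so they are equal; call them $a_H$. The polynomial $q_H-q-a_H$ vanishes on two different hyperplanes of $H$. If $h_i$ is a linear form with kernel $H_i$, we obtain
\begin{equation}\label{eq:glue}
q_H=q+a_H+\lambda_Hh_1h_2\quad\text{on }H,\qquad\lambda_H\in\R.
\end{equation}

It remains to remove the last term. Fix a regular $H_3\in\mathcal V_1$. After adding a multiple of $h_1h_2$ to $q$, we may assume that $\lambda_{H_3}=0$. Let $\mathcal V_2$ be the set of $H\in\mathcal V_1$ that are adjacent to $H_3$, contain neither $E_3\cap H_1$ nor $E_3\cap H_2$, and meet $H_1\cap H_3\cap K^\circ$. This set is open. To find a member, take a hyperplane through $H_1\cap H_3$ that is close to but different from $H_3$. Tilt it so that it does not contain $E_3\cap H_1$, and then perturb it so that it does not contain $E_3\cap H_2$.

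Let $H\in\mathcal V_2$ be regular. Applying \eqref{eq:cocycle} to $H,H_1,H_3$ gives $c(H,H_3)=1$. By \eqref{eq:glue}, the restriction of $\lambda_Hh_1h_2$ to $H\cap H_3$ is then constant along $E_3\cap H$. The hyperplane $E_3\cap H$ of $E_3$ differs from $E_3\cap H_1$ and $E_3\cap H_2$, so it contains a vector $u$ with $h_1(u)h_2(u)\neq0$. Differentiating twice along $u$ gives $\lambda_H=0$.

Thus $q_H-q$ is constant along $E_H=E\cap H$ for every regular $H\in\mathcal V_2$. This gives (b), and also (a) for regular $H$. Since (a) is an open condition, we may take for $\mathcal V$ a small neighborhood of a regular member of $\mathcal V_2$. The last assertion of the lemma follows from \eqref{eq:aligned} by taking $\mathcal H$ and $\mathcal V$ small.
\end{proof}

\section{Local and global symmetries}\label{sec:global}

\begin{definition}
A smooth vector field $X$ is \emph{tangent to $K$} in an open set $U$ if every integral arc of $X$ that lies in $U$ and meets $K$ is contained in $K$.
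\end{definition}

This is equivalent to the equation $X\mathbf 1_K=0$ in the sense of distributions on $U$. Indeed, the equation says that the local flow preserves the indicator function $\mathbf 1_K$ almost everywhere, and $K$ is the support of $\mathbf 1_K$. Hence tangency is a local property, and it is preserved by Lie brackets and by linear combinations with smooth coefficients.

\begin{claim}\label{cl:persist}
If $X$ is not tangent to $K$ in $U$, then some integral arc in $U$ joins a point of $K^\circ$ to a point outside $K$. Such an arc persists under small perturbations of the field and of the initial point. In particular, suppose that $X$ is tangent to $K$ in $U\setminus B$, where $B$ is closed, and that the union of the integral curves meeting $B$ has empty interior. Then $X$ is tangent to $K$ in $U$.
\end{claim}

\begin{proof}
The set $K^\circ$ is dense in $K$, both $K^\circ$ and $\R^n\setminus K$ are open, and integral arcs depend continuously on the data.
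\end{proof}

An affine vector field with periodic flow will be called a \emph{rotation}. For a linear space $\fc$ of affine vector fields, put $\fc_x=\{X(x):X\in\fc\}$, and call $\max_x\dim\fc_x$ the \emph{rank} of $\fc$. We use the basic facts that a real algebraic set has finitely many irreducible components, and that it is a finite union of smooth submanifolds whose largest dimension is the Krull dimension of its coordinate ring \cite[Chapter~2]{BCR}.

\begin{lemma}\label{lem:sat}
Let $\fc$ be a Lie algebra generated by rotations and tangent to $K$ in $U$. If an affine vector field $Y$ satisfies $Y(x)\in\fc_x$ on a dense subset of $\R^n$, then $Y$ is tangent to $K$ in $U$.
\end{lemma}

\begin{proof}
Let $Z$ be the proper algebraic set on which $\dim\fc_x$ is less than the rank. Outside $Z$, the field $Y$ is locally a smooth combination of elements of $\fc$, so it is tangent to $K$ in $U\setminus Z$.

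The connected group generated by $\fc$ preserves $Z$, and hence each irreducible component of $Z$. The ideal of a component of dimension $n-1$ is a prime ideal of height one, so it is generated by one polynomial $p$. The group multiplies $p$ by a positive character, which is trivial on periodic one-parameter subgroups. Therefore $Xp=0$ for every rotation $X\in\fc$, and hence for every $X\in\fc$. It follows that $Yp=0$, so the flow of $Y$ preserves this component. All other components have dimension at most $n-2$. Thus the integral curves of $Y$ that meet $Z$ fill a set of measure zero, and Claim~\ref{cl:persist} applies.
\end{proof}

An \emph{open cone} is an open subset of $\R^n\setminus\{0\}$ invariant under multiplication by non-zero scalars. For a non-zero subspace $Q$, let $\fc(Q)$ be the Lie algebra generated by all rotations that are tangent to $K$ in some open cone containing $Q\setminus\{0\}$. As $\fc(Q)$ has finite dimension, one cone serves for all its elements. Therefore
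$$\fc(Q')\subseteq\fc(Q)\ \text{ if }Q'\supseteq Q,\qquad\fc(Q')\supseteq\fc(Q)\ \text{ if $Q'$ is close to $Q$}.$$
Call $Q$ \emph{stable} if $Q'\mapsto\fc(Q')$ is constant near $Q$. The stable subspaces form an open set. This set is dense, because a subspace that maximizes $\dim\fc(Q)$ in a given open set is stable.

\begin{claim}\label{cl:euler}
Suppose that $Q$ contains a non-zero point of $K$, and let $r$ be the rank of $\fc(Q)$. Then the algebraic set $\{x:\dim(\fc(Q)_x+\R x)\leq r\}$ is not all of $\R^n$. In particular $r\leq n-1$.
\end{claim}

\begin{proof}
Otherwise $x\in\fc(Q)_x$ on a dense set. By Lemma~\ref{lem:sat}, the field $Y(x)=x$ is tangent to $K$ in a cone containing $Q\setminus\{0\}$. Then $K$ contains a ray, which is impossible.
\end{proof}

\begin{lemma}\label{lem:global}
Let $n\geq 3$. There is a non-empty open set $\mathcal U$ of hyperplanes meeting $K^\circ$ such that, for each $H\in\mathcal U$, either $\fc(H)$ has rank at most $1$ or the flows of $\fc(H)$ preserve $K$.
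\end{lemma}

\begin{proof}
It suffices to find a non-empty open set on which the alternative holds. Indeed, if all hyperplanes near $H$ miss $K^\circ$, then $K$ misses an open cone containing $H\setminus\{0\}$. In that case $\fc(H)$ contains all rotations, and the alternative fails.

For $1\leq j\leq n-1$, let $r_j$ be the least rank of $\fc(Q)$ over stable subspaces $Q$ of dimension $j$. If $r_{n-1}\leq1$, we are done, so assume $r_{n-1}\geq2$. By Claim~\ref{cl:euler}, $r_1\leq n-1$. Also $r_{j+1}\leq r_j$, because the $(j+1)$-dimensional subspaces containing a member of a given open set of $j$-dimensional subspaces form an open set. Since $r_1+1\leq n<r_{n-1}+(n-1)$, there is $1\leq j\leq n-2$ with $r_j+j\leq n<r_{j+1}+(j+1)$. For this $j$,
$$r_j=r_{j+1}=n-j.$$
Fix a non-empty open set $\mathcal Q$ of $j$-dimensional subspaces on which $\fc(Q)$ is one algebra $\fc$ of rank $n-j$. We will show that $\fc$ is tangent to $K$ in all of $\R^n$. This proves the lemma, since $\fc(H)\subseteq\fc$ for every hyperplane $H$ containing a member of $\mathcal Q$.

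Let $B$ be the closed set consisting of the origin and of all points that have no neighborhood in which $\fc$ is tangent to $K$. Let $\mathcal S$ be the open set of $(j+1)$-dimensional subspaces containing a member of $\mathcal Q$. If $S\in\mathcal S$ is stable, then $\fc(S)\subseteq\fc$ and both algebras have rank $n-j$. So $\fc(S)_x=\fc_x$ on a dense set, and Lemma~\ref{lem:sat} gives
\begin{equation}\label{eq:miss}
\fc(S)=\fc\quad\text{and}\quad B\cap S=\{0\}\qquad\text{for every stable }S\in\mathcal S.
\end{equation}
The members of $\mathcal S$ cover $\R^n$, so some stable one contains a non-zero point of $K^\circ$. By Claim~\ref{cl:euler},
$$Z=\{x:\ \dim(\fc_x+\R x)\leq n-j\}$$
is a proper algebraic subset of $\R^n$.

We first show that $B\subseteq Z$. Let $x_0\notin Z$, so that $\dim\fc_{x_0}=n-j$ and $x_0\notin\fc_{x_0}$. Take any $Q\in\mathcal Q$ that is complementary to $\fc_{x_0}$ and does not contain $x_0$. For $Q'$ near $Q$ and $x$ in a small neighborhood $W$ of $x_0$, let $Y_{Q'}(x)$ be the projection of $x$ onto $\fc_x$ along $Q'$. The field $Y_{Q'}$ is locally a smooth combination of elements of $\fc$, so it is tangent to $K$ in $W\setminus B$.

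Since $Y_{Q'}(x)\equiv x$ modulo $Q'$, the integral curve through $x$ stays in $Q'+\R x\in\mathcal S$. If this subspace is stable, the curve avoids $B$ by \eqref{eq:miss}, so it cannot leave $K$. The map $(Q',x)\mapsto Q'+\R x$ is open, so this happens for a dense set of pairs $(Q',x)$. By Claim~\ref{cl:persist}, $Y_Q$ is tangent to $K$ in $W$. As $x_0\notin\fc_{x_0}$, the vectors $Y_Q(x_0)$ fill an open subset of $\fc_{x_0}$ when $Q$ varies. Hence finitely many of the fields $Y_Q$ form a basis of $\fc_x$ for all $x$ near $x_0$. Thus $\fc$ is tangent to $K$ near $x_0$, and $x_0\notin B$.

Now write $Z$ as a finite union of smooth submanifolds $M$ of dimension at most $n-1$. Suppose that $\dim M=n-1$ and $0\neq x\in M$. Choose $Q\in\mathcal Q$ with $x\notin Q$ and $Q\not\subseteq T_xM$. Then $Q+\R x$ is transversal to $M$ at $x$, so stable members of $\mathcal S$ meet $M$ arbitrarily close to $x$. By \eqref{eq:miss}, $B\cap M$ is nowhere dense in $M$.

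Finally, let $X\in\fc$ have flow $\phi_t$. For each $M$ consider the map $\R\times M\to\R^n$, $(t,x)\mapsto\phi_t(x)$. By Sard's theorem its critical values form a $\sigma$-compact null set, which is meagre. Regular points occur only if $\dim M=n-1$, and near them the map is a diffeomorphism. Therefore the image of $\R\times(B\cap M)$ is meagre. So the integral curves of $X$ meeting $B$ fill a meagre set, and $X$ is tangent to $K$ in $\R^n$ by Claim~\ref{cl:persist}.
\end{proof}

\section{Proof of the main theorem}

We now combine the two parts. The following theorem makes no assumption about the sections.

\begin{theorem}\label{thm:structure}
For every body $K\subset\R^n$, $n\geq4$, there is a non-empty open set $\mathcal U$ of hyperplanes through the origin, all meeting $K^\circ$, with the following property. For generic $H\in\mathcal U$, every block of $K_H$ of dimension $m\geq2$ is the intersection of $H$ with a block of $K$ of dimension $m+1$.
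\end{theorem}

\begin{proof}
Take $\mathcal U$ from Lemma~\ref{lem:global}. Let $H_0\in\mathcal U$ be typical and let $E_0$ be a block of $K_{H_0}$ of dimension $m\geq2$. Take $\mathcal V\subseteq\mathcal U$, $E$ and $q$ from Lemma~\ref{lem:local}, and let $b$ be the Hessian of $q$. Let $\fa$ be the linear span of the affine vector fields
$$X_{v,w}=(\partial_vq)\,w-(\partial_wq)\,v,\qquad v,w\in E,$$
which depend linearly on $v\wedge w$. For independent $v,w$, the flow of $X_{v,w}$ preserves $q$ and every translate of the plane $\Pi=\R v+\R w$. In the basis $v,w$, the linear part of $X_{v,w}$ acts on $\Pi$ by the matrix
\begin{equation}\label{eq:matrix}
\begin{pmatrix}-b(v,w)&-b(w,w)\\ b(v,v)&b(v,w)\end{pmatrix}.
\end{equation}
If $b$ is positive definite on $\Pi$, then $X_{v,w}$ is a rotation. Such planes form a non-empty open set of planes in $E$, and the bivectors of any such set span $\Lambda^2E$. Hence $\fa$ is spanned by rotations. Its rank is $m$, since $\fa_x=E\cap\ker dq(x)$ whenever $dq(x)|_E\neq0$.

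We claim that $\fa$ is tangent to $K$ in the open cone $U=\bigcup_{H\in\mathcal V}H\setminus\{0\}$. If $H\in\mathcal V$ and $v,w\in E\cap H$, then the flow of $X_{v,w}$ maps $K^\circ\cap H$ into $K$. For regular $H$ this follows from Lemma~\ref{lem:local}(b), and for other $H$ it follows by passing to the limit.

Put $N=E$ if $m=2$, and $N=\emptyset$ otherwise. As $n\geq4$, the set $N$ is nowhere dense. Let $x\in U\setminus N$, say $x\in H\in\mathcal V$. There is a plane $\Pi\subseteq E\cap H$ that does not contain $x$. For every $x'$ in a small neighborhood $W$ of $x$ and every plane $\Pi'\subset E$ near $\Pi$, some member of $\mathcal V$ contains both $x'$ and $\Pi'$. So if $v,w$ span $\Pi'$, the flow of $X_{v,w}$ maps $K^\circ\cap W$ into $K$, and hence $X_{v,w}$ is tangent to $K$ in $W$. These fields span $\fa$, so $\fa$ is tangent to $K$ in $U\setminus N$. Since its flows preserve $N$, Claim~\ref{cl:persist} shows that it is tangent to $K$ in $U$.

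Thus $\fa\subseteq\fc(H)$ for $H\in\mathcal V$, and $\fc(H)$ has rank at least $m\geq2$. By Lemma~\ref{lem:global}, the flows of $\fa$ preserve $K$. In particular their linear parts are bounded. Every plane $\Pi\subset E$ meets $E\cap H$ non-trivially, so it contains a vector $v$ with $b(v,v)>0$. The matrix \eqref{eq:matrix} is then non-zero and has trace zero. As it generates a bounded group, its determinant $b(v,v)b(w,w)-b(v,w)^2$ is positive. Hence $b$ is positive definite on $E$. The flows of $\fa$ act transitively on each ellipsoid \eqref{eq:orbit}, so $E$ is a space of revolution of $K$.

We may take $E\cap H$ arbitrarily close to $E_0$. By compactness and Lemma~\ref{lem:limit}(a), $K$ has an $(m+1)$-dimensional space of revolution containing $E_0$. Let $\widetilde E$ be a block containing it. Then $\widetilde E\cap H_0$ is a space of revolution of $K_{H_0}$ containing the block $E_0$. Therefore $\widetilde E\cap H_0=E_0$ and $\dim\widetilde E=m+1$.
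\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $j=d,\ldots,n$ that, for a generic subspace $Q$ of dimension $j$, the set $K_Q$ is either empty or a body of affine $k$-revolution. For $j=d$ this follows from the hypothesis and Claim~\ref{cl:generic}. For $j=n$ it is the desired conclusion.

Assume the statement for some $j<n$. Apply the Kuratowski--Ulam theorem \cite[Theorem~8.41]{Kechris} in local trivializations of the manifold of flags $Q\subset S$, where $\dim Q=j$ and $\dim S=j+1$. It shows that, for generic $S$, a generic hyperplane $Q$ of $S$ has the stated property. We may also assume that $S$ is regular, so that $(K_S)_Q=K_Q$.

If $K_S$ is non-empty, apply Theorem~\ref{thm:structure} to this body in the space $S$, which has dimension $j+1\geq4$. For a generic $Q$ in the resulting open set, $K_Q$ is non-empty, so it has a block of dimension at least $j-k\geq2$. Therefore $K_S$ has a block of dimension at least $j+1-k$, which completes the induction.
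\end{proof}

The following example shows that the range of $k$ is optimal.

\begin{example}\label{ex:sharp}
Let $n\geq3$ and $0<a_1<\dots<a_n$, and put
$$q_1=\sum x_i^2,\qquad q_2=\sum a_ix_i^2,\qquad K=\{q_1^2+q_2^2\leq1\}.$$
This is an origin-symmetric convex body with real-analytic boundary. On every subspace, $q_1$ and $q_2$ are diagonal in a common orthonormal basis. Hence every central section of dimension $d\geq2$ is a body of $(d-1)$-revolution, even in the Euclidean sense.

A symmetry $g$ of $K$ is linear and preserves $(q_1+iq_2)(q_1-iq_2)$, and both factors are irreducible over $\mathbb C$. If $g$ lies in the identity component of the symmetry group, it therefore multiplies $q_1+iq_2$ by a constant $\zeta(g)$. Comparing discriminants gives $\zeta(g)^n=(\det g)^2=1$, so $\zeta(g)=1$ by connectedness. Thus $g$ preserves $q_1$ and $q_2$, and so it is diagonal with entries $\pm1$. The symmetry group of $K$ is therefore finite, and $K$ is not a body of affine $(d-1)$-revolution for any $d\leq n-1$.
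\end{example}

We close with the Euclidean version of the theorem. A general method of passing from affine to orthogonal statements is developed in \cite{AZ}; here a direct argument is short.

\begin{corollary}
If the groups in the hypothesis of Theorem~\ref{thm:main} consist of Euclidean isometries, then $K$ is a body of $k$-revolution in the Euclidean sense.
\end{corollary}

\begin{proof}
By the induction above, it suffices to treat $d=n-1$ with the hypothesis imposed on generic hyperplanes. Let $H=u^\perp$ be a generic member of the set $\mathcal U$ of Theorem~\ref{thm:structure}. Let $E'$ be a space of revolution of $K_H$ of dimension $m=n-1-k\geq2$ whose reflections are Euclidean. Then $E'$ lies in a block $E$ of $K$.

Let $A$ be the Hessian matrix of $q_K$. The reflection of $K$ with direction $\R v\subset E'$ has a mirror parallel to $(Av)^\perp$, and it is an isometry on $H$. Hence $Av\in\R v+\R u$ for all $v\in E'$, and so $Av=\lambda v+\beta(v)u$ with a constant $\lambda$ and a linear form $\beta$ on $E'$. Since $m\geq2$, the form $\beta$ has a non-trivial kernel, so $\lambda$ is an eigenvalue of $A$. A generic $u$ lies outside the range of $A-\lambda I$ for every eigenvalue $\lambda$. Therefore $\beta=0$ and $E'\subseteq E\cap\ker(A-\lambda I)$.

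By Lemma~\ref{lem:sum} there are only finitely many non-zero spaces of the latter form, and a generic $H$ contains none of them. So $E\cap\ker(A-\lambda I)$ has dimension at least $m+1$. It is a space of revolution of $K$ whose reflections are Euclidean.
\end{proof}

\begin{remark}
Let $K$ be an origin-symmetric convex body. The symmetries of its projections are linear, and these projections are polar to the central sections of the polar body. Hence, in the range of Theorem~\ref{thm:main}, if all $d$-dimensional projections of $K$ are bodies of affine $k$-revolution, then so is $K$. This answers the question on projections in \cite[Remark~3.7]{MoProj} for symmetric bodies. For non-symmetric bodies, polarity turns affine symmetries into projective ones, and our theorem does not apply.
\end{remark}

\end{document}
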